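\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\mathrm{pr}}

\title{On chaotic solutions of the complex Lorenz system of dynamo theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nonlinear dynamo waves are modelled by a sixth order system of Lorenz type
in which all three variables are complex. Its chaotic behaviour has been
known from numerical integration since 1984, while the analytical results
concern regular regimes. In this paper we prove that the system is chaotic.
For every dynamo number $D>0$, every damping rate $m\ge0$ and all
sufficiently large values of the Prandtl-like parameter $\sigma$, it has a
topological horseshoe with entropy at least of order $\sigma$. Chaos is
present already at $D$ of order $\sigma^{-1/2}$, far below the linear dynamo
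threshold $D=1$, and for fixed $m>0$ this order is sharp. The proof uses no
computer assistance.
\end{abstract}

\section{Introduction}
Plane dynamo waves which act back on the shear flow are described, in the
lowest truncation, by the system (Weiss et al. 1984, Jones et al. 1985)
\begin{equation}\label{dyn}
\begin{aligned}
\dot X&=-\sigma X+\sigma Y,\\
\dot Y&=RX-Y-X^{*}Z,\qquad R=i(\sigma+1)D/\sqrt{\sigma},\\
\dot Z&=-mZ+XY .
\end{aligned}
\end{equation}
Here $X,Y,Z$ are complex, $^{*}$ is complex conjugation, $\sigma>0$,
$m\ge0$, and $D>0$ is the dynamo number. The equations are invariant under
the rotations
\begin{equation}\label{rot}
(X,Y,Z)\mapsto(e^{i\psi}X,e^{i\psi}Y,e^{2i\psi}Z).
\end{equation}
The five-dimensional flow which they induce on the quotient of
$\{(X,Y)\ne0\}$ by these rotations will be called the reduced flow. The
following properties of (\ref{dyn}) are known.
\begin{enumerate}
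\item For $m>0$ the zero solution is stable at $D<1$. At $D=1$ it loses
stability and an exact periodic solution, the dynamo wave, branches off.
\item For $\sigma$ and $m$ of order one, numerical integration shows further
Hopf bifurcations, frequency locking, period doubling and chaos as $D$ grows.
Jones et al. (1985) attributed the chaos to the mechanism of Shil'nikov
(1965) and conjectured a homoclinic orbit at $D=\infty$.
\item At $m=2\sigma$ and $t\to\infty$ the system reduces to a complex Duffing
equation with an exact limit cycle (Panchev and Vitanov 2005).
\end{enumerate}
Panchev and Vitanov also studied the complex Lorenz system of laser physics,
in which $Z$ is real (Fowler et al. 1982). There the limit $\sigma\to\infty$
leads to a Li\'enard equation and excludes chaos. They left this limit aside
for (\ref{dyn}), since the physical values of $\sigma$ are of order one. We
show that for (\ref{dyn}) it has the opposite effect. To our knowledge, chaos
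in (\ref{dyn}) has not previously been proved for any parameter values.

\begin{theorem}
There is an absolute constant $C\ge1$ with the following property. Let
\begin{equation}\label{hyp}
\sigma\ge C(1+m),\qquad D\ge\frac{C(1+m)}{\sqrt\sigma},\qquad
mD^{2}\le\frac{\sigma^{2}}{C}.
\end{equation}
Then the reduced flow has a local cross-section containing two disjoint
compact sets $Q_0,Q_1$, and a continuous return map $\mathcal R$ on
$Q_0\cup Q_1$ with return times between $1/(C\sigma)$ and $C/\sigma$, such
that:
\begin{enumerate}
\item[(a)] For every sequence $(s_l)\in\{0,1\}^{\mathbb Z}$ there is an orbit
of $\mathcal R$ whose $l$-th point lies in $Q_{s_l}$. If the sequence is
periodic, the orbit can be chosen periodic with the same period.
\item[(b)] The corresponding solutions of (\ref{dyn}) fill a compact
invariant set of topological entropy at least $\sigma/C$. Each of them
satisfies $\sigma/C\le\sup_t|X(t)|\le C\sigma$.
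\end{enumerate}
\end{theorem}

For any fixed $D>0$ and $m\ge0$, the conditions (\ref{hyp}) hold for all large
$\sigma$. They allow $D<1$, where chaos coexists with the stable zero
solution. In section 2 we show that the order $\sigma^{-1/2}$ in (\ref{hyp})
cannot be lowered and that some restriction on $m/\sigma$ is necessary.

The proof rests on a heteroclinic cycle of saddle-foci in the limit
$\sigma\to\infty$. Cycles of this geometry are known in the 1:2 spatial
resonance (Armbruster et al. 1988, Proctor and Jones 1988; see Porter and
Knobloch 2005 for broken reflection symmetry). Horseshoes near cycles of
saddle-foci go back to Shil'nikov (see also Rodrigues and Labouriau 2014).
These results do not apply directly, because our cycles form a family
parametrized by an energy, and the energy drifts. We prove that a passage
along the cycle can raise or lower the energy, and then combine passages of
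both kinds so that it stays in a fixed interval. Steering a slow variable by
the choice of an itinerary is an idea used, for a different purpose, by
Gelfreich and Turaev (2008). Our last step is a covering argument in the
spirit of Zgliczy\'nski and Gidea (2004).

\section{Particular cases of the system (\ref{dyn})}
The first two cases are elementary and serve to delimit the theorem.

\subsection{Case $|R|<2$}
From (\ref{dyn}),
\[
\frac12\frac{d}{dt}\Big(\frac2\sigma|X|^2+|Y|^2+|Z|^2\Big)
=-2|X|^2+\mathrm{Re}\,[(2+R)XY^{*}]-|Y|^2-m|Z|^2 .
\]
In particular all solutions exist for $t\ge0$. If $m>0$ and $|R|<2$, then
$|2+R|^2<8$, the right-hand side is negative definite, and all solutions tend
to zero. Let $D_{\rm ch}$ be the infimum of those $D$ for which (\ref{dyn})
has a compact invariant set of positive entropy. For $m>0$ and
$\sigma\ge C(1+m)$ the value $D=C(1+m)/\sqrt\sigma$ satisfies (\ref{hyp}).
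Hence the theorem gives
\begin{equation}\label{sharp}
\frac{2\sqrt\sigma}{\sigma+1}\le D_{\rm ch}\le\frac{C(1+m)}{\sqrt\sigma}.
\end{equation}

\subsection{Case $m=2\sigma$}
Here $U=\sigma Z-X^2/2$ obeys $\dot U=-2\sigma U$. With
$\Omega=\sqrt\sigma D$ and $X=e^{i\Omega t}A$ we obtain
\[
\ddot A+(\sigma+1+2i\Omega)\dot A+\big(\tfrac12|A|^2+\sigma-\Omega^2\big)A
=-Ue^{-2i\Omega t}A^{*}.
\]
The function $H=|\dot A|^2+(\frac12|A|^2+\sigma-\Omega^2)^2$ satisfies
\[
\dot H=-2(\sigma+1)|\dot A|^2+O\big(|U|(1+H)\big).
\]
So $H$ is bounded and $\int_0^\infty|\dot A|^2dt<\infty$. The derivatives of
$A$ are bounded, hence $\dot A,\ddot A\to0$. Therefore every solution
approaches either zero or the cycle $|X|^2=2\sigma(D^2-1)$ of Panchev and
Vitanov (2005), and there is no chaos at any $D$.

\subsection{Case $\sigma\to\infty$}
The substitution $Y=X$, used for the laser system, gives
\[
\frac{d}{dt}(|X|^2+|Z|^2)=-2|X|^2-2m|Z|^2
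\]
for every imaginary $R$, and so predicts decay. It overlooks solutions whose
amplitude grows with $\sigma$ (for the real Lorenz system compare Fowler and
McGuinness 1982). To capture them, put
\[
\rho=|R|/\sigma,\qquad \kappa=\sqrt{1+\rho^2},\qquad b=\rho/\kappa,\qquad
\gamma=\kappa^{-2}=1-b^2,
\]
\[
X=\sigma\Big(x_1+\frac{ix_2}{\kappa}\Big),\quad
Y=\sigma\Big(y_1+\frac{iy_2}{\kappa}\Big),\quad
Z=\sigma\Big(z_1+i\rho+\frac{iz_2}{\kappa}\Big).
\]
With a prime for the derivative in $\tau=\sigma t$, the system becomes
\begin{equation}\label{sc}
\begin{aligned}
x_1'&=y_1-x_1, & x_2'&=y_2-x_2,\\
y_1'&=-x_1z_1-\gamma x_2z_2-2bx_2-\epsilon_1y_1,\quad &
y_2'&=x_2z_1-x_1z_2-\epsilon_1y_2,\\
z_1'&=x_1y_1-\gamma x_2y_2-\epsilon_2z_1, &
z_2'&=x_1y_2+x_2y_1-\epsilon_2z_2-\epsilon_3,
\end{aligned}
\end{equation}
where $\epsilon_1=1/\sigma$, $\epsilon_2=m/\sigma$ and
$\epsilon_3=\epsilon_2\rho\kappa$.

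For $\sigma\ge1$ we have $D/\sqrt\sigma\le\rho\le2D/\sqrt\sigma$. Also
$b\ge\min(\rho,1)/\sqrt2$ and $\epsilon_3/b=\epsilon_2(1+\rho^2)$. Hence
(\ref{hyp}) implies
\begin{equation}\label{small}
|\epsilon|:=\epsilon_1+\epsilon_2+\epsilon_3\le7b/C .
\end{equation}
From now on $b\in[0,1]$ and $\epsilon$ are regarded as independent
parameters, with $\gamma=1-b^2$. We call (\ref{sc}) with $\epsilon=0$ the
limit system.

In the coordinates $(x_1,y_1,z_1;x_2,y_2,z_2)$ the rotations (\ref{rot}) are
generated by
\[
g=(-\gamma x_2,\,-\gamma y_2,\,-2b-2\gamma z_2;\ x_1,\,y_1,\,2z_1).
\]
This field commutes with the limit system for every $b$. The functions
\[
\mathcal N=y_1^2+z_1^2+2bz_2+\gamma(y_2^2+z_2^2),\qquad
\mathcal L=x_1y_2-x_2y_1
\]
are invariant under $g$, and on bounded sets
\begin{equation}\label{energy}
\mathcal N'=2b\,\mathcal L+O(|\epsilon|).
\end{equation}
We call $\mathcal N$ the energy.

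\section{The heteroclinic cycle of the limit system}
\subsection{The connecting orbit}
For $\epsilon=0$ and every $b$ the subspace $E=\{x_2=y_2=z_2=0\}$ is
invariant. Dropping the index $1$, we have on it
\begin{equation}\label{real}
x'=y-x,\qquad y'=-xz,\qquad z'=xy .
\end{equation}
On the level $\mathcal N=a^2$ put $y=a\sin\vartheta$, $z=-a\cos\vartheta$,
$x=\vartheta'$. This gives the damped pendulum
$\vartheta''+\vartheta'=a\sin\vartheta$. The unstable separatrix of
$\vartheta=0$ which starts with $x>0$ tends to $\vartheta=\pi$. It is an orbit
$\Gamma_a(\tau)=(x,y,z)$ from $O_a^-=(0,0,-a)$ to $O_a^+=(0,0,a)$.

The flow of $g$ carries $O_a^+$ to $O_a^-$ along the arc $z_2\ge0$ of the
conic $z_1^2+2bz_2+\gamma z_2^2=a^2$. So, modulo rotations, $\Gamma_a$ is a
homoclinic loop. The nonzero eigenvalues at $O_a^-$ do not depend on $b$.
They are
\begin{equation}\label{eig}
\lambda=-\tfrac12+\sqrt{a+\tfrac14},\qquad -1-\lambda,\qquad
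\mu,\mu^{*}=-\tfrac12\pm i\omega,\quad \omega=\sqrt{a-\tfrac14}.
\end{equation}
The Shil'nikov inequality $\lambda>1/2$ holds for $a>3/4$.

\subsection{Energy exchange along the connecting orbit}
The variations $(\xi,\eta,\zeta)$ of $(x_2,y_2,z_2)$ along $\Gamma_a$ obey a
closed system, again independent of $b$:
\begin{equation}\label{var}
\xi'=\eta-\xi,\qquad \eta'=z\xi-x\zeta,\qquad \zeta'=y\xi+x\eta .
\end{equation}
The variation of $\mathcal L$ is $L=x\eta-y\xi$. Rotations give the solution
$\Xi^{0}=(x,y,2z)$, for which $L=0$.

As $\tau\to+\infty$ the matrix of (\ref{var}) converges exponentially to a
matrix with eigenvalues $\lambda$, $0$, $-1-\lambda$. Iteration of the
Volterra equation from $+\infty$ therefore gives a unique solution $\Xi_a$
with
\[
e^{(1+\lambda)\tau}\,\Xi_a(\tau)\to(1,-\lambda,0).
\]
For $a\ge1/4$ and any $\delta>0$ we have, as $\tau\to-\infty$,
\begin{equation}\label{minus}
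|x|+|y|=O(e^{(\lambda-\delta)\tau}),\qquad
|\Xi_a|=O(e^{-(1/2+\delta)\tau}),
\end{equation}
because the limiting matrix of (\ref{var}) at $-\infty$ has eigenvalues
$\mu,\mu^*,0$. So for $a>3/4$ the integral
\[
J(a)=\int_{-\infty}^{\infty}L\,d\tau,\qquad L\ \text{evaluated on }\Xi_a,
\]
converges. By (\ref{energy}) it measures the energy gained in one passage.
Its integrand oscillates, so we determine whether it vanishes indirectly.

\begin{lemma}\label{lemJ}
The zeros of $J$ in $(3/4,\infty)$ are isolated.
\end{lemma}

\begin{proof}
Put $F=2z\xi-x\zeta$ and $G=2z\eta-y\zeta$. Then $xG-yF=2zL$, and
(\ref{real}), (\ref{var}) give
\[
L'=-L+xF,\qquad F'=G-F-xL,\qquad G'=yL+zF .
\]
It follows that
\begin{equation}\label{id}
xF'-x'F=(2z-x^2)L,\qquad (yG)'=(y^2-2z^2)L=(3y^2-2a^2)L .
\end{equation}
For $a>3/4$ the product $yG$ vanishes at both ends, so
\[
2a^2J(a)=3\widetilde J(a),\qquad
\widetilde J(a)=\int_{-\infty}^{\infty}y^2L\,d\tau .
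\]

The new integral converges on a larger range. Indeed $3\lambda>1/2$ for all
$a\ge1/4$, since $\lambda(1/4)=(\sqrt2-1)/2$. Fix the origin of time by
$e^{-\lambda\tau}x\to1$ at $-\infty$. Then $\Gamma_a$ depends holomorphically
on $a$ near each point of $[1/4,\infty)$, by the unstable manifold theorem,
and so does $\Xi_a$, by the Volterra iteration. The exponential bounds at
$\pm\infty$ hold uniformly for complex $a$ near such a point. Hence
$\widetilde J$ is analytic on a neighbourhood of $[1/4,\infty)$. It is enough
to show that $\widetilde J(1/4)\ne0$.

Let $a=1/4$ and $\tilde x=e^{\tau/2}x$. Since $x''+x'+zx=0$ and $z\le1/4$, we
have $\tilde x''=(\frac14-z)\tilde x$ with a nonnegative coefficient. Both
$\tilde x$ and $\tilde x'$ are positive near $-\infty$, so they are positive
everywhere. Thus $x>0$, $p=x'/x>-1/2$ and $y=(1+p)x>0$. Next,
\[
p'=-p^2-p-z,\qquad (\tilde x^2p')'=-\tilde x^2xy<0 .
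\]
At $-\infty$ we have $p\to\lambda$ and $\tilde x^2p'\to0$. Therefore $p'<0$
and $p<\lambda<1$. Consequently $(z-x^2)'=x^2(1-p)>0$, which gives
$z-x^2>-1/4$.

Now write $L=xe^{-\tau/2}f$. Substituting $F=(L'+L)/x$ in the first identity
(\ref{id}), we find
\[
f''=\big(\tfrac14+z-x^2-2p'\big)f ,
\]
and the coefficient is positive. Moreover
$f=e^{\tau/2}(\eta-(1+p)\xi)\to0$ at $+\infty$. The function $f$ is not
identically zero, for otherwise $F=0$, contrary to the asymptotics of
$\Xi_a$. If $f$ had a zero, $|f|$ would be convex and increasing to the right
of it, which is impossible. So $L$ has a fixed sign and
$\widetilde J(1/4)\ne0$.
\end{proof}

We fix $a_0>3/4$ such that $J(a_0)\ne0$ and $\lambda(a_0)$ is irrational.

\section{The return map near the cycle}
In this section $\epsilon=0$. We fix $b_0\in[0,1]$, and let $b$ vary in a
small compact neighbourhood of $b_0$ and $a$ in a short compact interval $I$
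around $a_0$. All estimates are uniform in $a$ and $b$.

\subsection{Local coordinates}
The slice $S=\{z_2=0,\ z_1<0\}$ is transversal to $g$. Modulo rotations, the
flow near $S$ is represented by the field on $S$ obtained from (\ref{sc}) by
subtracting $(z_2'/2z_1)\,g$. Let $\pr$ be the projection along the orbits of
$g$ from a neighbourhood of $O^+_{a_0}$ onto a neighbourhood of $O^-_{a_0}$
in $S$. It is smooth, also in $b$, by transversality.

There are two invariant three-dimensional manifolds in $S$, namely
$E^{\rm out}=E\cap S$ and $E^{\rm in}=\pr(E)$. Both contain the line of
equilibria $O_a^-$. The other eigenvalues are $\lambda,-1-\lambda$ on
$E^{\rm out}$ and $\mu,\mu^*$ on $E^{\rm in}$. The function $\mathcal L$
vanishes on both.

We use the following theorem of Takens (1971). \emph{Let a $C^\infty$ vector
field vanish at a point, and let $r_1,\dots,r_d$ be the nonzero real parts of
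its eigenvalues there. Suppose that no sum $\sum\nu_ir_i$, with integers
$\nu_i\ge0$ and $\sum\nu_i\ge2$, equals $0$ or one of the $r_i$. Then for
every finite $l$ there are local $C^l$ coordinates, central $\mathbf c$ and
hyperbolic $\mathbf h$, in which the equations read
$\mathbf c'=\mathbf f(\mathbf c)$, $\mathbf h'=\mathbf A(\mathbf c)\mathbf h$.}

We apply it on $S$, with the equation $b'=0$ added. The sums are
$\nu_1\lambda-\nu_2(1+\lambda)-\nu_3/2$. Since $\lambda(a_0)$ is irrational,
such a sum equals $0$, $\lambda$, $-1-\lambda$ or $-1/2$ only if
$\nu_1+\nu_2+\nu_3\le1$. So the hypothesis holds.

The equilibria fill a surface with coordinates $(a,b)$, hence $\mathbf f=0$.
The eigenvalues (\ref{eig}) are simple, so $\mathbf A$ can be diagonalized.
They do not depend on the first integral $b$, so we may keep $b$ as one of the
central coordinates. We obtain coordinates $u,w,c\in\mathbb R$,
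$v\in\mathbb C$ on $S$, of class $C^4$ jointly with $b$, in which
\begin{equation}\label{lin}
u'=\lambda(c)u,\qquad w'=-(1+\lambda(c))w,\qquad v'=\mu(c)v,\qquad c'=0,
\end{equation}
and $c=a$ at $O_a^-$.

Put $P=(u,w)$. The manifolds $E^{\rm out}$ and $E^{\rm in}$ are invariant
graphs $v=f_1(P,c)$ and $P=f_2(v,c)$. Replacing $v$ by $v-f_1$ and $P$ by
$P-f_2$ preserves (\ref{lin}). So we may assume that $E^{\rm out}=\{v=0\}$ and
$E^{\rm in}=\{P=0\}$. Then
\begin{equation}\label{Lfac}
\mathcal L=u\,A_1\cdot v+w\,A_2\cdot v ,
\end{equation}
where $A_1,A_2$ are $C^1$ functions of $(u,w,v,c)$ with values in
$\mathbb C=\mathbb R^2$, and the dot is the real scalar product.

Fix a small $r>0$. Choose the sign of $u$ and the origin of time so that
$\Gamma_a(0)$ is the point $(u,w,v,c)=(r,0,0,a)$. A shift of time does not
affect the zeros of $J$. From some time $\tau_1>0$ on,
\[
\pr\,\Gamma_a(\tau_1+\tau)=(0,0,v_a(\tau),a),\qquad
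v_a(\tau)=re^{i\alpha(a)}e^{\mu(a)\tau}.
\]
Let $\Sigma$ be a small piece of the section $|v|=r$ around the points
$\pr\,\Gamma_a(\tau_1)$. On $\Sigma$ put $\theta=\arg v-\alpha(c)$. We also
introduce a corrected energy $a^2$ on $\Sigma$ by
\begin{equation}\label{corr}
\begin{gathered}
a^2=\mathcal N+2bB(c)w,\\
B(c)=\int_0^\infty e^{-(1+\lambda(c))\tau}
A_2(0,0,v_c(\tau),c)\cdot v_c(\tau)\,d\tau .
\end{gathered}
\end{equation}
On $E^{\rm in}$ the energy is conserved and equals $c^2$. Hence
$(u,w,\theta,a)$ are $C^1$ coordinates on $\Sigma$, and $c=a+O(|u|+|w|)$.

\subsection{Passage along the connecting orbit}
Take a point $(r,w_e,V,c)$ near $\Gamma_a(0)$ and follow its orbit until the
projection $\pr$ reaches $\Sigma$. Values at the arrival point carry a
superscript $+$. If $V=0$, the orbit lies in $E$, so that $P^+=0$ and
$\mathcal L=0$ along it. If also $w_e=0$, the orbit is $\Gamma_c$ and
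$\theta^+=0$. Hence, as $(w_e,V,c-a)\to0$,
\begin{equation}\label{glob}
\begin{gathered}
u^+=\ell(V)+o(|V|),\qquad w^+=\ell_w(V)+o(|V|),\qquad
\theta^+=O(|w_e|+|V|),\\
\int\mathcal L\,d\tau=\int_0^{\tau_1}L_V\,d\tau+o(|V|).
\end{gathered}
\end{equation}
Here $\ell$ and $\ell_w$ are real linear functionals. The function $L_V$ is
$L$ evaluated on the solution of (\ref{var}) generated by the variation
$\delta v=V$ at $\tau=0$. Define a third linear functional by
\[
\mathcal J(V)=\int_{-\infty}^{\tau_1}L_V\,d\tau+B(a)\,\ell_w(V).
\]

\begin{lemma}\label{lemK}
The functional $\ell$ is not zero, and $\mathcal J$ is not zero on its kernel.
\end{lemma}

\begin{proof}
The $v$-plane is transversal to $E^{\rm out}$ in $S$, and $S$ is transversal
to $g$. So $V$ parametrizes the solutions of (\ref{var}) modulo $\Xi^0$.

For $\tau\ge\tau_1$ the differential of $P\circ\pr$ at $\Gamma_a(\tau)$ is
bounded, and its kernel is $E\oplus\mathbb Rg$. It therefore identifies the
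same quotient with the $P$-plane, and $(\ell,\ell_w)$ is invertible. By
(\ref{lin}), the variation of $P$ at time $\tau_1+\tau$ is
\[
\big(e^{\lambda\tau}\ell(V),\ e^{-(1+\lambda)\tau}\ell_w(V)\big).
\]

The solution $\Xi_a$ decays and is not a multiple of $\Xi^0$. So it
corresponds to some $V\ne0$ with $\ell(V)=0$. For this $V$, formulas
(\ref{Lfac}) and (\ref{corr}) give
$\int_{\tau_1}^\infty L_V\,d\tau=B(a)\ell_w(V)$. Thus $\mathcal J(V)=J(a)$,
which is not zero if $I$ is short.
\end{proof}

By Lemma \ref{lemK} there is a continuous angle $\beta(a,b)$ such that
\begin{equation}\label{beta}
\ell(e^{i(\beta+\varphi)})=\ell_0\sin\varphi,\qquad
\mathcal J(e^{i(\beta+\varphi)})=J_0\cos\varphi+J_1\sin\varphi ,
\end{equation}
with continuous coefficients $\ell_0\ne0$, $J_0>0$ and $J_1$.

\subsection{The complete return}
Let $k$ be a large even integer. Define the functions of $a$
\[
h=r\exp\Big(-\frac{k\pi+\beta-\alpha}{2\omega}\Big),\qquad
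q=\exp\Big(-\frac{\pi}{2\omega}\Big).
\]
On $\Sigma$ we use the coordinates $\hat u=u/h$, $\hat w=w/h$,
$\hat\theta=\theta/h$ and $a$. For $j=0,1$ let $S_j\subset\Sigma$ be the strip
\begin{equation}\label{strip}
\begin{gathered}
u=re^{-\lambda T_*},\qquad
T_*=\frac{(k+j)\pi+\beta-\alpha+\varphi}{\omega},\\
|\varphi|\le\varphi_0,\qquad |\hat w|\le K,\qquad |\hat\theta|\le K,\qquad
a\in I,
\end{gathered}
\end{equation}
where $0<\varphi_0\le1$ and $K$ is a constant. The two strips are compact and
disjoint.

Let $\Pi$ be the passage from $\Sigma$ to $u=r$, followed by the passage of
section 4.2. By (\ref{energy}) and (\ref{corr}),
\begin{equation}\label{Delta}
(a^+)^2-a^2=2b\Delta,\qquad
\Delta:=\int\mathcal L\,d\tau+B(c^+)w^+-B(c)w ,
\end{equation}
where the integral is taken over the whole return.

\begin{lemma}\label{lemR}
There is $K$, independent of $k$ and $\varphi_0$, such that for large $k$ the
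map $\Pi$ is defined on $S_0\cup S_1$ and satisfies
$|\hat w^+|,|\hat\theta^+|\le K/2$. Uniformly on $S_j$, as $k\to\infty$,
\begin{align}
\hat u&=o(1),\qquad
\hat u^+=(-q)^je^{-\varphi/2\omega}\,\ell_0\sin\varphi+o(1),\label{R1}\\
\Delta/h&=(-q)^je^{-\varphi/2\omega}(J_0\cos\varphi+J_1\sin\varphi)+o(1).
\label{R2}
\end{align}
\end{lemma}

\begin{proof}
Since $\lambda>1/2$, we have $u=o(h)$, and so $c=a+O(h)$. The orbit reaches
$u=r$ at the time $T=\lambda(a)T_*/\lambda(c)=T_*+O(kh)$, and $kh\to0$. By
(\ref{lin}) the exit point has $w_e=o(h)$ and
\begin{equation}\label{exit}
V=re^{i(\alpha(c)+\theta)}e^{\mu(c)T}
=h\,(-q)^je^{-\varphi/2\omega}e^{i(\beta+\varphi)}(1+o(1)).
\end{equation}

Split the integral of $\mathcal L$ over this local passage according to
(\ref{Lfac}). With time counted from the exit, the first part is
\[
\int_{-T}^0 re^{\lambda\tau}A_1\cdot(e^{\mu\tau}V)\,d\tau .
\]
The integrand is $O(he^{(\lambda-1/2)\tau})$. For each fixed $\tau$ the
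argument of $A_1$ differs from $(re^{\lambda\tau},0,0,a)$ by $o(1)$. By
dominated convergence this part equals $\int_{-\infty}^0L_V\,d\tau+o(h)$. In
the same way, with time counted from the entry, the second part equals
$B(c)w+o(h)$. It cancels the last term in (\ref{Delta}).

Adding the contribution (\ref{glob}), we get $\Delta=\mathcal J(V)+o(h)$.
With (\ref{beta}) and (\ref{exit}) this is (\ref{R2}). In particular
$a^+-a=O(h)$, and hence $h(a^+)/h(a)\to1$. Now (\ref{glob}) gives (\ref{R1}).
Finally, the leading term of (\ref{exit}) does not involve $K$ and $w_e=o(h)$.
So (\ref{glob}) bounds $\hat w^+$ and $\hat\theta^+$, for large $k$, by a
constant independent of $K$. We take $K$ to be twice this constant.
\end{proof}

\section{Case of large finite $\sigma$}
We now prove the theorem.

\subsection{Balance of the energy}
For small $\varphi_0$ and $b>0$, formula (\ref{R2}) shows that a passage
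through $S_0$ raises $a$ and a passage through $S_1$ lowers it. The ratio of
the two changes is close to $q(a)$, which is strictly increasing in $a$.
Choose $a_1<a_2$ in the interior of $I$, and positive integers $n_0,n_1$ with
\[
q(a_1)<n_0/n_1<q(a_2).
\]
Put $n=n_0+n_1$ and consider the two words of length $n$
\[
W_0=\underbrace{0\dots0}_{n_0}\underbrace{1\dots1}_{n_1},\qquad
W_1=\underbrace{1\dots1}_{n_1}\underbrace{0\dots0}_{n_0}.
\]

A \emph{chain} for a word $j_1\dots j_n$ is a sequence of points
$\mathbf p_i\in S_{j_i}$ with
\[
a(\mathbf p_1)\in[a_1,a_2],\qquad
a(\mathbf p_{i+1})=a(\Pi\mathbf p_i)\quad(i<n).
\]
The parameters $\varphi_i,\hat w_i,\hat\theta_i$ of its points are arbitrary
within the bounds (\ref{strip}). Together with $a(\mathbf p_1)$ they determine
the chain continuously. For large $k$ the values of $a$ stay in $I$, since
each step changes $a$ by $O(h)$.

For a chain of $W_0$ or $W_1$ with $a(\mathbf p_1)=a$, Lemma \ref{lemR} gives
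\begin{equation}\label{sum}
\frac1{h(a)}\sum_{i=1}^n\Delta(\mathbf p_i)
=J_0\,\big(n_0-n_1q(a)\big)+O(\varphi_0)+o(1).
\end{equation}
The main term is positive at $a_1$ and negative at $a_2$. We choose $d>0$ and
$\varphi_0$ small, and then $k$ large, so that the following properties hold
with a uniform margin.
\begin{enumerate}
\item[(i)] On the two faces $\varphi=\pm\varphi_0$ of each strip, $\hat u^+$
has opposite signs, and its modulus exceeds the maximum of $|\hat u|$ on
$S_0\cup S_1$.
\item[(ii)] $|\hat w^+|<K$ and $|\hat\theta^+|<K$ on $S_0\cup S_1$.
\item[(iii)] The left-hand side of (\ref{sum}) exceeds $d$ for
$a\in[a_1,a_1+d]$ and is less than $-d$ for $a\in[a_2-d,a_2]$. Along any chain
$a$ changes by less than $d$.
\end{enumerate}

From now on $k$ is fixed, so the return times are bounded, and we allow
$\epsilon\ne0$. We keep the same slice, projection, sections and coordinates.
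All intersections with the sections are transversal. Hence $\Pi$ and the
quantity $\Delta$ defined in (\ref{Delta}) extend continuously to small
$\epsilon$, and (i)--(iii) persist. By (\ref{energy}) the first relation in
(\ref{Delta}) becomes
\[
(a^+)^2-a^2=2b\Delta+O(|\epsilon|).
\]
So there is $\epsilon_*>0$ such that, for $b>0$ and
$|\epsilon|\le\epsilon_*b$, the total change of $a^2$ along a chain has the
sign given in (iii) whenever the chain starts within $d$ of $a_1$ or $a_2$.
It follows that every chain satisfies
\begin{equation}\label{trap}
a_1<a(\Pi\mathbf p_n)<a_2 .
\end{equation}

Finitely many of the neighbourhoods of section 4 cover $0\le b\le1$. Thus
$\epsilon_*$ and the bounds on the return times can be taken independent of
$b$. By (\ref{small}), the conditions (\ref{hyp}) with $C$ large imply
$|\epsilon|\le\epsilon_*b$.

\subsection{Existence of the chaotic solutions}
We use the Poincar\'e--Miranda theorem (Miranda 1940): \emph{a continuous map
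of a box in $\mathbb R^N$ to $\mathbb R^N$ has a zero if, for every $i$, its
$i$-th component has opposite signs on the two faces orthogonal to the $i$-th
axis.}

Let $(s_l)$ have period $M$. Take chains for the words
$W_{s_1},\dots,W_{s_M}$ and number their points cyclically as
$\mathbf p_1,\dots,\mathbf p_{nM}$. The unknowns are all the
$\varphi_i,\hat w_i,\hat\theta_i$, together with the initial value
$a\in[a_1,a_2]$ of each chain. They range over a box. We pair functions with
unknowns as follows.
\begin{itemize}
\item $\hat u(\Pi\mathbf p_i)-\hat u(\mathbf p_{i+1})$ is paired with
$\varphi_i$. It has opposite signs on the two faces by (i).
\item $\hat w(\Pi\mathbf p_i)-\hat w_{i+1}$ is paired with $\hat w_{i+1}$, and
$\hat\theta(\Pi\mathbf p_i)-\hat\theta_{i+1}$ with $\hat\theta_{i+1}$. The
signs are opposite by (ii).
\item If $\mathbf p_i$ ends a chain, $a(\Pi\mathbf p_i)-a(\mathbf p_{i+1})$ is
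paired with the initial value $a(\mathbf p_{i+1})$ of the next chain. The
signs are opposite by (\ref{trap}).
\end{itemize}
Hence these functions have a common zero. Inside a chain the $a$-coordinates
agree by definition, so at this zero $\Pi\mathbf p_i=\mathbf p_{i+1}$ for all
$i$.

Let $Q_s$ be the set of points whose first $n$ positions under $\Pi$ lie in
the strips prescribed by $W_s$, and let $\mathcal R=\Pi^n$. The sets $Q_0,Q_1$
are compact. They are disjoint because the two words begin with different
letters. We have found periodic orbits of $\mathcal R$ for all periodic
sequences. An arbitrary sequence is a limit of periodic ones, and is realized
by compactness.

For parameters coming from (\ref{dyn}), $g$ generates the symmetry
(\ref{rot}), so $\Pi$ follows true orbits of the reduced flow. Two distinct
points of $S$ are related by a rotation only if they differ by the sign of
$(X,Y)$. The small piece $\Sigma$ contains no such pair, so it is a
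cross-section of the reduced flow. Since $t=\tau/\sigma$, the return times are
of order $1/\sigma$. This proves (a).

The arcs through the two-sided orbits of $\mathcal R$ in $Q_0\cup Q_1$ form a
compact invariant set of the reduced flow. Let $\tau_{\max}$ bound the return
time of $\mathcal R$. Suppose that two such orbits stay within a sufficiently
small fixed distance for $0\le\tau\le(l+1)\tau_{\max}$. By transversality and
the continuity of the return time, they make their successive returns at
nearly the same times and points. They therefore share their first $l$
symbols. So there are $2^l$ separated orbits on this time interval, and the
entropy in the time $t$ is at least $\sigma\log2/\tau_{\max}$.

The preimage of this set in $\mathbb C^3$ is compact and invariant, and its
entropy is not smaller. Finally, $|X|^2=\sigma^2(x_1^2+\gamma x_2^2)$ is
invariant under rotations. The expression in brackets is uniformly bounded on
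the arcs of $\Pi$, and it is bounded away from zero near $\Gamma_a(0)$. After
enlarging $C$, this proves (b). \qed

\section{Summary and conclusion}
For the dynamo system (\ref{dyn}) we have obtained the following results.
\begin{itemize}
\item The limit $\sigma\to\infty$ is governed by (\ref{sc}) with $\epsilon=0$,
which has a family of heteroclinic cycles of saddle-foci for every $b$. The
substitution $Y=X$ misses these cycles.
\item A passage along a cycle can raise or lower the energy. This follows from
Lemma \ref{lemJ}, where the exchange integral is continued analytically to the
critically damped case $a=1/4$.
\item In the whole region (\ref{hyp}) the system has a topological horseshoe,
infinitely many solutions that are periodic up to rotation, and entropy at
least $\sigma/C$.
\item For fixed $m>0$ and large $\sigma$, chaos first occurs at a dynamo number
of exact order $\sigma^{-1/2}$, see (\ref{sharp}). At $m=2\sigma$ it does not
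occur at all.
\end{itemize}
The constant $C$ is not explicit, and we do not claim that the chaotic set is
attracting. The theorem does not cover the values $\sigma\approx1$ used in the
numerical studies. Chaos at those values, and the homoclinic orbit at
$D=\infty$ conjectured by Jones et al. (1985), are not settled here.

\section*{References}
\begin{description}
\item[] Armbruster D., Guckenheimer J., Holmes P. (1988). Heteroclinic cycles
and modulated travelling waves in systems with O(2) symmetry.
{\sl Physica D} {\bf 29}, 257--282.
\item[] Fowler A. C., Gibbon J. D., McGuinness M. J. (1982). The complex
Lorenz equations. {\sl Physica D} {\bf 4}, 139--163.
\item[] Fowler A. C., McGuinness M. J. (1982). A description of the Lorenz
attractor at high Prandtl number. {\sl Physica D} {\bf 5}, 149--182.
\item[] Gelfreich V., Turaev D. (2008). Unbounded energy growth in Hamiltonian
systems with a slowly varying parameter. {\sl Commun. Math. Phys.} {\bf 283},
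769--794.
\item[] Jones C. A., Weiss N. O., Cattaneo F. (1985). Nonlinear dynamos: a
complex generalization of the Lorenz equations. {\sl Physica D} {\bf 14},
161--176.
\item[] Miranda C. (1940). Un'osservazione su un teorema di Brouwer.
{\sl Boll. Un. Mat. Ital.} (2) {\bf 3}, 5--7.
\item[] Panchev S., Vitanov N. K. (2005). On asymptotic properties of some
complex Lorenz-like systems. arXiv:nlin/0509045.
\item[] Porter J., Knobloch E. (2005). Dynamics in the 1:2 spatial resonance
with broken reflection symmetry. {\sl Physica D} {\bf 201}, 318--344.
\item[] Proctor M. R. E., Jones C. A. (1988). The interaction of two spatially
resonant patterns in thermal convection. Part 1. Exact 1:2 resonance.
{\sl J. Fluid Mech.} {\bf 188}, 301--335.
\item[] Rodrigues A. A. P., Labouriau I. S. (2014). Spiralling dynamics near
heteroclinic networks. {\sl Physica D} {\bf 268}, 34--49.
\item[] Shil'nikov L. P. (1965). A case of the existence of a denumerable set
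of periodic motions. {\sl Soviet Math. Dokl.} {\bf 6}, 163--166.
\item[] Takens F. (1971). Partially hyperbolic fixed points. {\sl Topology}
{\bf 10}, 133--147.
\item[] Weiss N. O., Cattaneo F., Jones C. A. (1984). Periodic and aperiodic
dynamo waves. {\sl Geophys. Astrophys. Fluid Dyn.} {\bf 30}, 305--341.
\item[] Zgliczy\'nski P., Gidea M. (2004). Covering relations for
multidimensional dynamical systems. {\sl J. Differential Equations} {\bf 202},
32--58.
\end{description}
\end{document}
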